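\documentclass[aps,twocolumn,floatfix,pra]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\K}{{\cal K}}

\begin{document}

\title{Stable vortices and superfluid fraction of a honeycomb dipolar supersolid in the liquid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dense dipolar condensates are predicted to form a honeycomb supersolid. Numerical studies indicate that this phase combines a large density contrast with a large superfluid fraction, but also that quantized vortices turn it into a labyrinth. We treat both questions analytically in the planar extended Gross-Pitaevskii model. We consider a layer much thicker than the healing length, in which the honeycomb is a liquid perforated by holes that cover a small area fraction $c$. We prove that in this limit the contrast tends to one and the superfluid fraction to $1/(1+c)+O(c^4)$, whereas the superfluid fraction of the complementary droplet array is exponentially small. We prove as well that this honeycomb does support vortices. Every assignment of winding numbers to the holes is realized by a local energy minimum, protected by a diverging barrier, and the rotating ground state remains a honeycomb, with the vortices trapped in its holes. Finally, within the sharp-interface description, we obtain the winding number beyond which a hole elongates, which suggests a mechanism for the labyrinthic transition.
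\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dipolar quantum gases have made supersolidity an experimental subject, first in elongated traps~\cite{Tanzi,Bottcher,Chomaz} and later in two dimensions~\cite{Norcia,Chandra}. The best studied phase is the droplet supersolid (D-SS), a triangular array of density peaks. Quantized vortices can occupy the dilute space between the peaks~\cite{Gallemi2020,Alana}, and they have been observed~\cite{Casotti}.

At larger densities theory predicts the inverse pattern, the honeycomb supersolid (H-SS), in which it is the holes that form a triangular lattice~\cite{Lu,Zhang,Hertkorn}. Zhang {\it et al.} noted that it retains a strong superfluid response at almost maximal contrast~\cite{Zhang}. Gallem\'i and Santos~\cite{GS} examined this response in simulations of a trapped cloud. They obtained a much larger superfluid fraction for the H-SS than for the D-SS. They found, however, no H-SS ground state containing a vortex, and they concluded that vortices cannot be created without converting the honeycomb into a labyrinth.

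Later work has computed the superfluid tensor~\cite{Ripley,Blakie2024}, the excitations~\cite{Blakie2025}, and the decay~\cite{Kirkby} of planar patterns. The results for the H-SS at large contrast remain numerical. To our knowledge its superfluid fraction has not been derived in that regime, and it has not been shown to be compatible with vortices.

In this paper we address both points in a limit that admits proofs. We work with the planar variational model of Ref.~\cite{Ripley}, for a thick layer with dilute holes. We show that the ground state may have a contrast and a superfluid fraction that are both arbitrarily close to one, and we determine the latter. We also show that the H-SS carries stable vortices, even in its ground state. The fragility reported in Ref.~\cite{GS} is therefore not a general property of the phase.

Several ideas come from other fields. The limiting energy is that of block copolymers~\cite{OK} and nuclear pasta~\cite{Ravenhall}, and superflow past sharp inclusions has been studied for the latter~\cite{Martin}. Persistent currents are known to exist in fixed multiply connected domains~\cite{Jimbo,Rubinstein}, and fixed cavities are known to trap flux quanta~\cite{Mkrtchyan}. Here the holes are created by the condensate, and they are free to move, deform, or close.

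The paper is structured as follows. Section~\ref{sec:patterns} presents the model and its ground states. Vortices are discussed in Sec.~\ref{sec:rotation}, and the superfluid fraction in Sec.~\ref{sec:fs}. Section~\ref{sec:shape} analyzes the deformation of a hole by its own circulation. We conclude in Sec.~\ref{sec:conclusions}. Three appendices contain the technical estimates.

\section{Ground-state patterns}
\label{sec:patterns}

We consider bosons of mass $m$ polarized along $z$, with contact strength $g$, dipolar strength $g_{\rm dd}>g$, and a Lee-Huang-Yang energy density $\frac25\gamma|\Psi|^5$~\cite{Petrov,Waechtler}. As in Ref.~\cite{Ripley}, we set $\Psi=\psi(x,y)\sqrt{\rho(z)}$. The normalized profile $\rho$ has a given shape, for instance Gaussian, and a width $l$ defined by $l^{-2}=\int\rho'^2/\int\rho^2$.

In momentum space the dipolar potential is $g_{\rm dd}[3q_z^2/(q^2+q_z^2)-1]$, with ${\bf q}$ the planar momentum. Its last term combines with the other local terms into the energy density $-\frac12g_2n^2+\frac25\gamma_2n^{5/2}$. Here $n=|\psi|^2$, $g_2=(g_{\rm dd}-g)\int\rho^2$, and $\gamma_2=\gamma\int\rho^{5/2}$. This describes a liquid of density $n_0=(5g_2/6\gamma_2)^2$, whose healing length $\xi$ we define by $\hbar^2/m\xi^2=g_2n_0/3$.

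We measure densities in units of $n_0$, energies in units of $\hbar^2n_0/m$, and lengths in units of the lattice spacing $d$, fixed below. Up to terms that depend only on the atom number, the energy in a periodic box $T$ is
\begin{equation}
E[\psi]=\int_T\Big[\frac{|\nabla_{\!A}\psi|^2}{2}+\frac{W(|\psi|)}{\ep^2}+\frac{\Gamma}{2\ep}\,n\,G_\ep*n\Big],
\label{eq:E}
\end{equation}
with $\ep=\xi/d$ and
\begin{equation}
W(s)=\tfrac12s^2(1-s)^2(1+2s),\quad
\Gamma=\frac{9\,d^3}{(1-g/g_{\rm dd})\,\xi l^2}.
\end{equation}
The kernel $G_\ep$ has zero mean and Fourier components $\vartheta(q)/q^2$, where
\begin{equation}
\vartheta(q)=\frac{1}{\int\rho'^2}\int\frac{dq_z}{2\pi}\,|\tilde\rho(q_z)|^2\,\frac{q_z^2\,q^2}{q^2+d^2q_z^2}\le1 .
\end{equation}

Rotation with frequency $\Omega$ enters through $\nabla_{\!A}=\nabla-i{\bf A}$, with ${\bf A}=\frac B2\hat z\times{\bf r}+{\bf k}$ and $B=2m\Omega d^2/\hbar$. We assume that the centrifugal potential is compensated. Magnetic-periodic boundary conditions require $B|T|=2\pi M$, where the integer $M$ is the net number of vortices. The twist ${\bf k}$ is a variational parameter, which may be taken bounded by a choice of gauge. For $M\ne0$, changing ${\bf k}$ merely translates the state.

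We introduce the current ${\bf j}={\rm Im}(\psi^*\nabla_{\!A}\psi)$, and ${\bf p}={\bf j}/|\psi|$, with ${\bf p}=0$ where $\psi=0$. Then
\begin{equation}
E[\psi]=E^0[|\psi|]+\frac12\int_T|{\bf p}|^2 ,
\label{eq:split}
\end{equation}
where $E^0$ is the functional~\eqref{eq:E} with ${\bf A}=0$. We denote by $u_\ep\ge0$ a non-rotating ground state, and by $E_0$ its energy. The mean density is $1-c$, unless stated otherwise.

The liquid limit is $l/\xi\to\infty$ at fixed $\Gamma$ and $c$. Since $d\propto(\xi l^2)^{1/3}$, in this limit $\xi\ll d\ll l$. Hence $\ep\to0$ and $\vartheta\to1$, and $G_\ep$ tends to the Green function $G$ of $-\nabla^2$ on $T$.

The gradient theory of phase transitions now applies~\cite{Modica,Sternberg}. Sequences with bounded $\ep E^0$ have subsequences whose density converges to the indicator function $\chi_F$ of a liquid region $F$. The convergence holds in $L^2$, because $W$ grows as $s^5$, and the nonlocal term is continuous under it. The functional $\ep E^0$ thus converges, in the sense of $\Gamma$-convergence, to
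\begin{equation}
J(H)=\sigma\,{\rm Per}(H)+\frac\Gamma2\int_H\!\int_H G({\bf r}-{\bf r}').
\label{eq:J}
\end{equation}
Here $H=T\setminus F$ is the void, ${\rm Per}$ denotes the perimeter, and the surface tension is
\begin{equation}
\sigma=\int_0^1\!\sqrt{2W}\,ds=\frac{3(1+\sqrt3)}{35}.
\end{equation}

We will use the following consequence. If $\ep(E^0[u]-E_0)\to0$, then along a subsequence $u^2\to\chi_F$, where $H$ minimizes $J$. Moreover, the local energy of $u$ is then exhausted by the interface, so that
\begin{equation}
\int_Q\Big[\frac\ep2|\nabla u|^2+\frac{W(u)}\ep\Big]\to0
\label{eq:away}
\end{equation}
on every closed set $Q$ that does not meet $\partial H$.

Consider a triangular lattice of holes of radius $R$, with cell area $A_0=\sqrt3/2$ and $c=\pi R^2/A_0$. For small $c$, each hole contributes $2\pi\sigma R+\frac\pi4\Gamma R^4\ln(1/R)$ to $J$. The spacing is optimal when the first term is twice the second. We therefore fix $d$ through
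\begin{equation}
\beta\equiv\frac{\Gamma R^3}{\sigma}=\frac{4}{\ln(1/R)} .
\label{eq:beta}
\end{equation}
As the box we take a rectangle $\nu\times\sqrt3\,\nu$, where $\nu$ is any power of two. It contains $N_h=2\nu^2$ lattice cells. Our results hold as well for the primitive cell, $N_h=1$.

For $c$ below a value that depends on $\nu$, the minimizer of $J$ is unique up to translations, and it is a honeycomb. It consists of $N_h$ identical holes $H_j$ with hexagonal symmetry, centered at the sites ${\bf x}_j$ of the triangular lattice, and their radius is $R[1+O(c^3)]$. This crystallization result is an ingredient of our analysis, and we do not claim it as new (see Refs.~\cite{ChenOshita,ChoksiPeletier,MuratovSimon,LiquidDrop}). Appendix~\ref{app:crystal} derives it in the form needed here.

From now on $\nu$ and such a $c$ are fixed, $H$ denotes this honeycomb, and limits refer to $\ep\to0$. Convergence is understood up to translations, and $C$ and $\kappa$ denote positive constants independent of $\ep$.

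Since $G$ has zero mean, $J$ is unchanged when liquid and void are exchanged. The ground state at mean density $c$ is hence the complementary D-SS, with droplets $H_j$. In both phases the void is exponentially empty. We show in Appendix~\ref{app:void} that
\begin{equation}
\int_Q\big(u_\ep^2+|\nabla u_\ep|^2\big)\le Ce^{-\kappa/\ep}
\label{eq:void}
\end{equation}
for every closed set $Q$ in the interior of the void. In particular, the contrast ${\cal C}=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$ satisfies $1-{\cal C}\le Ce^{-\kappa/\ep}$.

\section{Robustness of the honeycomb under rotation}
\label{sec:rotation}

The energy that selects the pattern is of order $1/\ep$. A vortex in the liquid costs an energy of order $\ln(1/\ep)$, whereas a vortex in a hole costs only an energy of order one. We show in this section that, due to this hierarchy, the holes trap vortices without being modified.

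Let $\eta_j$ be a smooth function equal to one in a neighborhood of $H_j$, and supported in a disk well separated from the other holes. We measure the winding around the $j$-th hole by
\begin{equation}
L_j[{\bf j}]=\frac1{2\pi}\int_T\big({\bf j}\times\nabla\eta_j+B\eta_j\big).
\label{eq:L}
\end{equation}
If $|\psi|=1$ in the liquid, this is the usual phase winding. For $\bm\ell=(\ell_1,\dots,\ell_{N_h})$ with $\sum_j\ell_j=M$, we define the flow energy
\begin{equation}
\K(\bm\ell)=\min\frac12\int_F|{\bf v}|^2 .
\label{eq:K}
\end{equation}
The minimum is taken over periodic fields with $\nabla\times{\bf v}=-B$ in $F$ and $L_j[{\bf v}]=\ell_j$. The minimizer ${\bf v}_{\bm\ell}$ is unique. It is the incompressible flow tangent to the rims, and it is irrotational in the laboratory frame.

Our central result is the following. {\it For every integer vector $\bm\ell$ with $\sum_j\ell_j=M$, and sufficiently small $\ep$, the energy~\eqref{eq:E} has a local minimum $\psi_{\bm\ell}$ such that}
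\begin{gather}
|\psi_{\bm\ell}|^2\to\chi_F,\qquad {\bf p}\to\chi_F{\bf v}_{\bm\ell}\qquad\mbox{in }L^2,
\label{eq:main1}\\
E[\psi_{\bm\ell}]=E_0+\K(\bm\ell)+o(1).
\label{eq:main2}
\end{gather}
No symmetry is imposed on the perturbations. The proof combines two matching bounds with a constrained minimization in the manner of Ref.~\cite{KohnSternberg}.

We start with the upper bound. Since the $\ell_j$ are integers, ${\bf v}_{\bm\ell}={\rm Im}(w^*\nabla_{\!A}w)$ for a wave function $w$ of unit modulus on $F$. The twist ${\bf k}$ is chosen to satisfy the quantization conditions along the two periods of the box. We extend $w$ into the holes as a Lipschitz function with $|w|\le1$, and with $|w|=1$ outside a small disk at the center of each hole.

The trial state $u_\ep w$ has the same modulus as $u_\ep$ outside those disks. By Eq.~\eqref{eq:void}, its norm and its energy $E^0$ differ from those of $u_\ep$ by exponentially small amounts. Normalizing it adds only another exponentially small error. Using Eq.~\eqref{eq:split} and $u_\ep^2\to\chi_F$, we obtain
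\begin{equation}
E[u_\ep w]=E_0+\K(\bm\ell)+o(1),\qquad L_j\to\ell_j .
\label{eq:upper}
\end{equation}

For the lower bound, consider any sequence of states with $E\le E_0+C$. We show in Appendix~\ref{app:phase} that, along a subsequence, the density tends to the honeycomb and the windings $L_j$ tend to integers $\ell_j'$ with sum $M$. In addition, ${\bf p}$ converges weakly on $F$ to a field ${\bf v}$ that is admissible in Eq.~\eqref{eq:K} for $\bm\ell'$. Consequently,
\begin{equation}
\liminf\,(E-E_0)\ge\frac12\int_F|{\bf v}|^2\ge\K(\bm\ell').
\label{eq:lower}
\end{equation}

We now fix a small $\delta>0$, and minimize $E$ over $\psi$, ${\bf k}$, and a translation $\bm\tau$, subject to
\begin{equation}
\int_T\big||\psi|^2-\chi_{F+\bm\tau}\big|\le\delta,\qquad |L_j-\ell_j|\le\frac12 .
\label{eq:set}
\end{equation}
Here $L_j$ is evaluated with $\eta_j({\bf r}-\bm\tau)$. These conditions are preserved under weak convergence in $H^1$, so a minimum exists. The trial state satisfies them, and hence the minimum is at most $E_0+\K(\bm\ell)+o(1)$.

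The lower bound thus applies to the minimizers. Along a subsequence, their density tends to some $\chi_{F+\bm\tau'}$. For small $\delta$, we may choose $\bm\tau'$ so close to the limit of $\bm\tau$ that both translations define the same limiting windings. These windings are integers within $1/2$ of $\ell_j$, and therefore they equal $\ell_j$.

Replacing $\bm\tau$ by $\bm\tau'$ leaves the energy unchanged, and for small $\ep$ it makes all the inequalities~\eqref{eq:set} strict. The constraints are then inactive, and the state is a true local minimum. Since every subsequence contains one with this property, the conclusion holds for all small $\ep$. The bounds~\eqref{eq:upper} and~\eqref{eq:lower} give Eq.~\eqref{eq:main2}. They also force ${\bf v}={\bf v}_{\bm\ell}$ and $\int|{\bf p}|^2\to2\K(\bm\ell)$, which turns the weak convergence of ${\bf p}$ into Eq.~\eqref{eq:main1}.

The same argument shows that these states are robust. For any given $C$ and small enough $\ep$, every state with $E\le E_0+C$ lies within $\delta/2$ of a translated honeycomb, and has windings within $1/4$ of integers. A continuous path below that energy may translate the crystal, but it can change neither the pattern nor the windings. The barrier against both processes hence diverges as $\ep\to0$, in units of $\hbar^2n_0/m$.

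We turn now to the rotating ground state. Applying the two bounds without constraints yields, for every fixed $M$,
\begin{equation}
\min E=E_0+\min_{\sum_j\ell_j=M}\K(\bm\ell)+o(1).
\label{eq:ground}
\end{equation}
{\it The ground state is thus the same honeycomb as at rest. In the limit, all its vorticity resides in the holes, with windings that minimize $\K$.}

The arrangement of the vortices is constrained by symmetry. Since $B=2\pi\sum_j\ell_j/|T|$, the field ${\bf v}_{\bm\ell}$ is linear in $\bm\ell$, and $\K$ is a positive-definite quadratic form. It is invariant under the lattice translations, which permute the holes transitively. The uniform vector ${\bf 1}$ is therefore an eigenvector of $\K$, and with $\bar\ell=M/N_h$,
\begin{equation}
\K(\bm\ell)=\bar\ell^{\,2}\,\K({\bf 1})+\K(\bm\ell-\bar\ell\,{\bf 1}).
\end{equation}
At integer multiples of the frequency
\begin{equation}
\Omega_1=\frac{2\pi\hbar}{\sqrt3\,md^2},
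\end{equation}
every hole carries exactly $\Omega/\Omega_1$ quanta. More generally, increasing $\Omega$ by $\Omega_1$ adds one quantum to each hole and leaves the arrangement otherwise unchanged, as in the Little-Parks effect.

The density pattern survives even a diverging number of vortices. Let $w$ be the function constructed above for $\bm\ell=(1,0,\dots,0)$. The normalized trial state $u_\ep w^M$ has an energy of at most $E_0+CM^2$. By Eq.~\eqref{eq:split}, the ground-state density then tends to the honeycomb whenever $\ep M^2\to0$.

\section{Superfluid fraction}
\label{sec:fs}

In Gross-Pitaevskii theory, the superfluid fraction along a unit vector ${\bf e}$ is~\cite{Josserand,Blakie2024}
\begin{equation}
f_s=\min_\phi\frac{\int_Tu_\ep^2\,|{\bf e}+\nabla\phi|^2}{\int_Tu_\ep^2},
\label{eq:fs}
\end{equation}
with $\phi$ periodic. We show below that, while ${\cal C}\to1$ in both phases,
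\begin{equation}
f_s^{\mbox{\scriptsize H-SS}}\to\frac1{1+c}+O(c^4),\qquad
f_s^{\mbox{\scriptsize D-SS}}\le Ce^{-\kappa/\ep}.
\label{eq:fsresult}
\end{equation}

For the D-SS, we choose $\phi=-\sum_j\eta_j\,{\bf e}\cdot({\bf r}-{\bf x}_j)$. Then ${\bf e}+\nabla\phi$ is bounded, and it vanishes in a neighborhood of all the droplets. Equation~\eqref{eq:void} gives the second relation at once.

For the H-SS, we introduce the effective conductivity of the perforated liquid,
\begin{equation}
\Sigma=\min_\phi\frac1{|T|}\int_F|{\bf e}+\nabla\phi|^2 .
\label{eq:Sigma}
\end{equation}
Extending its minimizer into the holes and inserting it in Eq.~\eqref{eq:fs}, we obtain $\limsup f_s\le\Sigma/(1-c)$.

The opposite inequality does not follow from $u_\ep^2\to\chi_F$ alone, since a thin crack of negligible area could block the flow. To exclude this, let $\phi_\ep$ minimize Eq.~\eqref{eq:fs}. We consider the states $u_\ep e^{i\alpha\phi_\ep}$, with ${\bf A}=-\alpha{\bf e}$ and a small fixed $\alpha$. Their energy exceeds $E_0$ by $\alpha^2(1-c)|T|f_s/2$, which is bounded. Appendix~\ref{app:phase} then provides a limit $w\in H^1(F)$ of unit modulus, with
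\begin{equation}
\int_F|\nabla w+i\alpha{\bf e}\,w|^2\le\alpha^2(1-c)|T|\liminf f_s .
\end{equation}
In particular, $\int_F|\nabla w|^2\le C\alpha^2$. For small $\alpha$ this rules out any winding of $w$, around a hole or around the box. Hence $w=e^{i\alpha\phi}$ with $\phi$ periodic, and the left-hand side is at least $\alpha^2|T|\Sigma$. We conclude that $f_s\to\Sigma/(1-c)$.

By hexagonal symmetry, $\Sigma$ is independent of ${\bf e}$. Any isotropic planar conductor with void fraction $c$ obeys the Hashin-Shtrikman bound $\Sigma\le(1-c)/(1+c)$~\cite{HS}. On the other hand, $\Sigma$ decreases when the holes are enlarged, and our holes are contained in disks of area fraction $c'=c+O(c^4)$. For a triangular array of such disks, Rayleigh's method gives the conductivity $(1-c')/(1+c')-O(c'^7)$~\cite{Perrins}. This completes the derivation of Eq.~\eqref{eq:fsresult}.

The H-SS therefore approaches unit contrast and unit superfluid fraction simultaneously, when $\ep\to0$ is followed by $c\to0$. It is also optimal up to $O(c^4)$: no isotropic arrangement of liquid and void with the same $c$ exceeds $1/(1+c)$.

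\section{Deformation of a hole}
\label{sec:shape}

The results of Sec.~\ref{sec:rotation} concern fixed winding numbers. A sufficiently large circulation must eventually compete with the surface tension. We locate this point using the sharp-interface energy $J/\ep+\K$ of an isolated hole, neglecting corrections that vanish with $c$. In contrast to the previous sections, we do not prove that the resulting threshold carries over to Eq.~\eqref{eq:E}.

Up to a constant, the flow energy of a hole with winding $\ell$ is $-\pi\ell^2\ln R_c$, where $R_c$ is the logarithmic capacity of the hole. At fixed area the disk has the smallest capacity, so circulation always favors a deformation.

Consider the rim $r=R(1+h\cos p\theta-h^2/4)$, with $p\ge2$, which conserves the area to order $h^2$. Requiring that the stream function $\ln(r/R_c)-h(R/r)^p\cos p\theta$ vanish on the rim, we find $\ln(R_c/R)=(p-1)h^2/2$. The perimeter grows by $\pi R(p^2-1)h^2/2$.

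The second variation of the dipolar energy has two parts. The displaced charge interacts with itself through the eigenvalue $R/2p$ of the logarithmic kernel. It also moves in the potential of the disk, whose slope at the rim is $-R/2$. Together they change $J$ by $-\pi\Gamma R^4(p-1)h^2/4p$. Adding the three contributions,
\begin{equation}
\Delta E=\frac\pi2(p-1)h^2\Big[\frac{\sigma R}{\ep}\Big(p+1-\frac\beta{2p}\Big)-\ell^2\Big].
\end{equation}
The elliptical mode, $p=2$, is the first to become energetically unstable. In terms of the physical radius $R_h=Rd$, this occurs for $\ell^2>\ell_c^2$, with
\begin{equation}
\ell_c^2=\sigma\Big(3-\frac\beta4\Big)\frac{R_h}\xi
\simeq0.70\Big(1-\frac\beta{12}\Big)\frac{R_h}{\xi}.
\label{eq:lc}
\end{equation}
For $\beta=0$ we recover the bifurcation of a hollow vortex with surface tension~\cite{Wegmann}, and for $\ell=0$ the fission threshold of a charged disk. The scaling $\ell_c\propto\ep^{-1/2}$ matches the range of $M$ in which we proved that the pattern survives.

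Equation~\eqref{eq:lc} suggests an interpretation of the results of Ref.~\cite{GS}. If a hole is only a few healing lengths wide, or is close to fission, a single quantum may suffice to stretch it into a channel, the building block of a labyrinth. Testing this for the trapped cloud of that reference would require simulations.

\section{Conclusions}
\label{sec:conclusions}

In the liquid limit, the honeycomb supersolid has unit contrast and a superfluid fraction $1/(1+c)+O(c^4)$, while that of the complementary droplet array vanishes exponentially. The same honeycomb sustains arbitrary winding numbers around its holes, and it remains the ground state under rotation. Vortices are hence a possible probe of its superfluidity, provided that the holes are large compared to the healing length.

Our proofs assume a small void fraction and an arbitrarily large but fixed box, and they do not quantify how thick the layer must be. They also rely on a common axial profile across the plane. This ansatz agrees qualitatively with three-dimensional calculations near the melting line~\cite{Ripley}. It is not exact for thick layers, however, where the cross section of a hole may vary along $z$. Extending the results to that case, and to finite traps, remains open.

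\appendix

\section{The lattice of holes}
\label{app:crystal}

We minimize $J$ at $|H|=N_h\pi R^2$, with $\Gamma$ given by Eq.~\eqref{eq:beta}. In this appendix limits refer to $R\to0$, so that $\beta\to0$. The strategy is that of Refs.~\cite{ChoksiPeletier,LiquidDrop}. Minimizers have boundaries of class $C^{3,\alpha}$, whose curvature $\varkappa$ obeys $\sigma\varkappa+\Gamma V=\lambda$, with $V=G*\chi_H$ and a constant $\lambda$~\cite{AFM}.

{\it Number and shape of the holes.} A lattice of disks has $J=2\pi\sigma R\,[\frac32N_h+O(\beta)]$. Since $G\ge-C$, a minimizer has a perimeter $O(R)$, and its components have diameters $O(R)$. Within each component, $G\ge\frac1{2\pi}\ln(1/R)-C$.

Let the components have perimeters $P_i$ and areas $\pi R^2\varrho_i^2$, so that $\sum_i\varrho_i^2=N_h$. We use the identity
\begin{equation}
\varrho+\tfrac12\varrho^4=\tfrac32\varrho^2+\tfrac12\varrho(\varrho-1)^2(\varrho+2).
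\label{eq:poly}
\end{equation}
The comparison with the disks then gives
\begin{equation}
\sum_i\Big[\Big(\frac{P_i}{2\pi R}-\varrho_i\Big)+\varrho_i(\varrho_i-1)^2\Big]\le C\beta .
\end{equation}
Both terms are non-negative. Hence exactly $N_h$ components have $\varrho_i\to1$. Their outer boundaries have length $2\pi R[1+o(1)]$, and all other boundary curves have total length $o(R)$.

Since $|\nabla V|\le CR$, the quantity $R\varkappa$ varies by $O(\beta)$ along each curve. On the $N_h$ outer boundaries, whose total curvature is $2\pi$, we thus have $R\varkappa\to1$. Moreover, $\Gamma V=O(1/R)$, so that $\lambda=O(1/R)$ and $|\varkappa|\le C/R$ everywhere. Every closed curve is then longer than $R/C$, which excludes the short ones. The minimizer consists of $N_h$ asymptotically circular holes.

{\it Positions.} We write the holes as ${\bf x}_j+RD_j$, with $D_j=\{r^2<1+s_j(\theta)\}$. The centers are chosen so that $s_j$ has no first harmonic. The area constraint is linear, $\sum_j\int s_j=0$, and
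\begin{equation}
\frac{J}{\sigma R}=\sum_j\Big[{\rm Per}(D_j)+\frac{|D_j|^2}\pi\Big]+\beta Y,
\label{eq:JY}
\end{equation}
where
\begin{equation}
Y=\frac12\sum_{i,j}\int_{D_i}\!\int_{D_j}\!\Big[G\big({\bf x}_i-{\bf x}_j+R({\bf y}-{\bf y}')\big)+\delta_{ij}\frac{\ln R}{2\pi}\Big].
\end{equation}
By the isoperimetric inequality and Eq.~\eqref{eq:poly}, the sum in Eq.~\eqref{eq:JY} is smallest for $s_j=0$. As $R$ and $s_j$ vanish, $Y$ tends to a constant plus $\pi^2U$, with $U=\sum_{i<j}G({\bf x}_i-{\bf x}_j)$. It diverges if two centers merge. The centers therefore approach a minimizer of $U$.

Muratov and Simon~\cite{MuratovSimon} have shown that, on a rectangular torus commensurate with a triangular lattice of the given density, this Coulomb energy is minimized exactly by the commensurate triangular lattices (see also Ref.~\cite{OpenAI}). In our box the orientation is unique, since the only lattice vectors of length $\nu$ are $\nu$ times the shortest ones when $\nu$ is a power of two. For the primitive cell, this input is not needed.

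{\it Stiffness of the lattice.} For a Bloch vector ${\bf q}\neq0$, the Hessian of $U$ has the eigenvalues $(2b\pm|S|)/4\pi$~\cite{Tkachenko}, with
\begin{equation}
b=\pi/A_0,\qquad S=[\zeta(z)-b\bar z]^2-\wp(z).
\end{equation}
Here $\zeta$ and $\wp$ are the Weierstrass functions of the lattice. The point $z$ is ${\bf q}/2b$ rotated by $\pi/2$, and it lies in the Wigner-Seitz cell, so that $0<t\equiv|z|^2\le1/3$.

We insert $\zeta=1/z-\sum_{k\ge1}c_kz^{6k-1}$ and $\wp=-\zeta'$. The coefficients obey $|c_k|\le\sum_{{\bf x}\ne0}|{\bf x}|^{-6}<6.4$, and we obtain
\begin{multline}
|S|\le2b-b^2t+6.4\sum_{k\ge1}t^{3k-1}(6k+1-2bt)\\
+\frac{6.4^2\,t^5}{(1-t^3)^2}.
\end{multline}
The last two terms, divided by $t$, increase on $(0,1/3]$ and stay below $11.5$. Since $b^2>13$, we have $|S|<2b$. The Hessian is thus positive, except for rigid translations.

{\it Uniqueness.} At $s_j=0$, the Hessian of each bracket in Eq.~\eqref{eq:JY} is
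\begin{equation}
\frac14\int(\delta s'^2-\delta s^2)\,d\theta+\frac1{2\pi}\Big(\int\delta s\,d\theta\Big)^2 .
\end{equation}
In the absence of the first harmonic, it controls the $H^1$ norm of $\delta s$. This remains true when $s_j$ is small in $C^1$. The second derivatives of $Y$ are bounded uniformly in $R$, and those with respect to the centers approach the Hessian of $\pi^2U$.

Hence, in a fixed small convex neighborhood of the lattice of disks, and with $\sum_j{\bf x}_j$ fixed, the Hessian of $J/\sigma R$ is at least
\begin{equation}
\kappa\|\delta s\|^2+\beta\big(\kappa|\delta{\bf x}|^2-C|\delta{\bf x}|\,\|\delta s\|-C\|\delta s\|^2\big).
\end{equation}
This is positive for small $\beta$. The neighborhood thus contains at most one critical point, and the minimizer is unique up to translations.

On the primitive cell, uniqueness implies hexagonal symmetry. The periodic repetition of that solution is a critical point in the rectangle, so it is the minimizer there as well.

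Finally, on the primitive cell $G$ is radial up to a harmonic remainder $O(r^6)$. The gradient of $Y$ at $s=0$, at fixed area, is therefore $O(R^6)$. Convexity then gives $\|s\|_{H^1}=O(\beta R^6)$, and the radius of the holes is $R[1+O(c^3)]$.

\section{Density in the void}
\label{app:void}

We prove Eq.~\eqref{eq:void}, which applies to both phases. We write $u=u_\ep$, and denote by $E_{\rm loc}$ the first two terms of $E^0$. We also define $\Phi(s)=\int_0^s\sqrt{2W}$, for which
\begin{equation}
|\nabla\Phi(u)|\le\frac\ep2|\nabla u|^2+\frac{W(u)}\ep .
\label{eq:Phi}
\end{equation}

Let $\tilde u\ge0$ be a competitor with bounded $\ep E^0$, and with a small $\Delta=\int|u^2-\tilde u^2|$. Its norm can be corrected by transporting it, for a time $O(\Delta)$, along a fixed smooth vector field with non-zero flux out of the liquid. This changes $\ep E^0$ by $O(\Delta)$. The nonlocal terms of $\ep E^0[u]$ and $\ep E^0[\tilde u]$ also differ by $O(\Delta)$. For both estimates we use that convolution with $G_\ep$ maps $L^2$ into $L^\infty\cap H^1$, uniformly in $\ep$. Since $u$ is a ground state,
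\begin{equation}
E_{\rm loc}[u]\le E_{\rm loc}[\tilde u]+C\Delta/\ep .
\label{eq:quasi}
\end{equation}

Consider concentric disks $D_t$ of radius $t\le t_2$ in the interior of the void, and let $e(t)$ be the local energy of $u$ in $D_t$. By Eq.~\eqref{eq:away}, $\ep e(t)\to0$. Both $\Phi(u)$ and its gradient then vanish in $L^1(D_{t_2})$. Consequently, $u\le1/4$ on the whole circle $\partial D_t$, except for a set of radii of vanishing measure. We call the remaining radii good.

For a good radius, the function $[\Phi(u)-\Phi(1/4)]_+$ vanishes on $\partial D_t$. By the Sobolev inequality and Eq.~\eqref{eq:Phi}, its $L^2$ norm in $D_t$ is at most $C\ep e(t)$. This function controls $u$ where $u>1/2$, and elsewhere $u^2\le4W(u)$. Hence
\begin{equation}
\int_{D_t}u^2\le C\ep^2e(t)+C[\ep e(t)]^2=o(\ep)\,e(t).
\label{eq:mass}
\end{equation}

We claim that $e(t)\le C\ep e'(t)$ for almost all good radii bounded away from zero. We may assume $\ep e'\le e$, since otherwise there is nothing to prove. We replace $u$ inside $D_t$ by
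\begin{equation}
\tilde u(r,\theta)=u(t,\theta)\,[1-(t-r)/\ep]_+ .
\end{equation}
Since $W(s)$ is comparable to $s^2$ for $s\le1/4$, the local energy of $\tilde u$ in $D_t$ is at most $C\ep e'(t)$, and $\int_{D_t}\tilde u^2\le C\ep^3e'(t)$. Equations~\eqref{eq:quasi} and~\eqref{eq:mass} give $e\le C\ep e'+o(1)e$, which proves the claim.

The function $e$ is increasing. Integrating over the good radii, we find $e(t_1)\le e(t_2)e^{-\kappa/\ep}$ for any fixed $t_1<t_2$. Combining this with Eq.~\eqref{eq:mass}, and covering $Q$ by finitely many disks, we obtain Eq.~\eqref{eq:void}.

\section{Phase in the liquid}
\label{app:phase}

Consider states $\psi_\ep$ with $E\le E_0+C$ at fixed $M$, and let $u=|\psi_\ep|$. By Eq.~\eqref{eq:split}, $E^0[u]\le E_0+C$ and $\int|{\bf p}|^2\le2C$. Along a subsequence, $u^2\to\chi_F$, Eq.~\eqref{eq:away} holds, the twists converge, and ${\bf p}$ converges weakly in $L^2$. We denote by ${\bf v}$ the restriction of its limit to $F$.

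To extract the phase, we define
\begin{equation}
w_\ep=\Phi_1(u)\,\frac{\psi_\ep}{u},\qquad \Phi_1(s)=\frac{\Phi(\min\{s,1\})}{\sigma},
\end{equation}
with $w_\ep=0$ where $u=0$. Then
\begin{equation}
\nabla_{\!A}w_\ep=\frac{\psi_\ep}u\,\nabla\Phi_1(u)+i\,\frac{w_\ep}{u}\,{\bf p}.
\label{eq:gradw}
\end{equation}
By Eqs.~\eqref{eq:away} and~\eqref{eq:Phi}, the first term vanishes in $L^1$ on compact subsets of $F$. The second is bounded in $L^2$, because $\Phi_1(s)/s$ is bounded.

A further subsequence of $w_\ep$ therefore converges almost everywhere on $F$ to a function $w$, and $|w|=1$ since $u\to1$ there. The bounded functions $w_\ep/u$ have the same limit. Passing to the limit in Eq.~\eqref{eq:gradw}, we obtain
\begin{equation}
\nabla_{\!A}w=i\,w\,{\bf v}\quad\mbox{in }F .
\end{equation}
Thus $w$ belongs to $H^1(F)$ and has unit modulus. In two dimensions such a function has no vortices, so $\nabla\times{\bf v}=-B$ in $F$, and it has integer windings $\ell_j'=L_j[{\bf v}]$. Testing the curl equation with $1-\sum_j\eta_j$ gives $\sum_j\ell_j'=M$.

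Finally, ${\bf j}=u{\bf p}$ converges weakly to $\chi_F{\bf v}$, so that $L_j[{\bf j}]\to\ell_j'$. Equation~\eqref{eq:lower} follows from Eq.~\eqref{eq:split}, the inequality $E^0[u]\ge E_0$, and the weak lower semicontinuity of the $L^2$ norm.

\end{document}
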